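\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cM}{\mathcal M_{m_0,\kappa}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Optimal location of resources for biased movement of species:\\
non-existence and rigidity in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the arrangement of a limited amount of resources that best ensures the survival of a species which diffuses and climbs the resource gradient. This amounts to minimizing a principal eigenvalue whose indefinite weight also enters the diffusion coefficient. On an interval, Caubet, Deheuvels and Privat proved that minimizers exist, and they raised the same question in higher dimensions. We show that the answer is then negative as a rule, however weak the drift, and we make no regularity assumption on the minimizers. Let the habitat have a connected boundary, smooth in the Neumann and Robin cases. Under Neumann conditions, there is no minimizer in any uniformly convex habitat, not even in a ball. Under Robin conditions, a generic habitat has no minimizer, except possibly for two values of the Robin coefficient, and a criterion on the mean curvature gives non-existence in explicit habitats. Under Dirichlet conditions, a minimizer exists if and only if the habitat is a ball. When existence fails, nearly optimal distributions fragment without bound. The proofs show that the boundary of an optimal favorable region is overdetermined. They then combine moving planes with polarization, and analyze the points where this interface meets the boundary of the habitat.
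\end{abstract}

\noindent\textbf{Key words.} principal eigenvalue, population dynamics, optimal design, homogenization, overdetermined problems, bang-bang functions.

\noindent\textbf{AMS subject classifications.} 49J45, 49K20, 35N25, 35P15, 92D25.

\section{Introduction}

\subsection{The biological model}

Let $\Omega\subset\R^n$ be a bounded habitat, and let $m(x)$ be the growth rate of a species at $x$, which we think of as the local amount of resources. In the model of Belgacem and Cosner \cite{BC}, individuals move at random and also up the gradient of $m$, at a rate $\alpha$. Their density solves
\[
\partial_t\varrho=\Div(\nabla\varrho-\alpha\varrho\nabla m)+\lambda\varrho(m-\varrho)\ \text{ in }\Omega,\qquad
e^{\alpha m}(\partial_\nu\varrho-\alpha\varrho\,\partial_\nu m)+\beta\varrho=0\ \text{ on }\partial\Omega .
\]
Here $\nu$ is the outer normal, and $\beta\in[0,\infty]$ measures how hostile the boundary is. For smooth $m$, the species persists when $\lambda$ exceeds the principal eigenvalue
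\begin{equation}\label{eq:lambda}
\lambda_1^\beta(m)=\inf\left\{\frac{\int_\Omega e^{\alpha m}|\nabla v|^2+\beta\int_{\partial\Omega}v^2}{\int_\Omega me^{\alpha m}v^2},\ \ v\in \mathrm H^1(\Omega),\ \int_\Omega me^{\alpha m}v^2>0\right\}.
\end{equation}
For $\beta=\infty$, the boundary term is dropped and $v\in\mathrm H^1_0(\Omega)$. Given $\kappa>0$ and $m_0\in(0,1)$, formula \eqref{eq:lambda} makes sense on the whole class
\[
\cM=\Big\{m\in \mathrm L^\infty(\Omega),\ -1\leq m\leq\kappa,\ \int_\Omega m\leq-m_0|\Omega|,\ |\{m>0\}|>0\Big\}.
\]

\noindent\textbf{Optimal design problem.} \emph{Find the weights, if any, which achieve}
\begin{equation}\label{P}
\lambda_*^\beta=\inf\{\lambda_1^\beta(m),\ m\in\cM\}.
\end{equation}

\subsection{State of the art}

\paragraph{Optimal location of resources.}
For $\alpha=0$, Problem \eqref{P} goes back to Cantrell and Cosner \cite{CC}. It has solutions in every dimension, and they are \emph{bang-bang}, that is, equal to $-1$ or $\kappa$ a.e. We refer to \cite{LLNP} for their geometry and to \cite{FMP} for recent regularity results in this family of problems.

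For small $\alpha>0$ and $n=1$, Caubet, Deheuvels and Privat \cite{CDP} proved that solutions exist and that the favorable region is an interval. This interval touches the boundary or is centered, according to the sign of $\lambda_*^\beta-\beta^2e^{2\alpha}$. In \cite[Section 4]{CDP}, they ask about the existence and the bang-bang property of minimizers for $n\geq2$.

The closest result is due to Mazari, Nadin and Privat \cite{MNP}. They minimize the first Dirichlet eigenvalue of the related operator $-\Div((1+\alpha m)\nabla)-m$. They show that if there is an optimal set \emph{with a $C^2$ boundary}, and $\partial\Omega$ is connected, then $\Omega$ is a ball. This leaves open the existence of irregular minimizers. We know of no answer for Neumann or Robin conditions, where the resources may lie against the boundary.

\paragraph{Two-phase conductors.}
Relaxation by laminates, and the link between classical designs and Serrin's theorem \cite{Se}, are due to Murat and Tartar \cite{MT}; see \cite{CL} for eigenvalues. For the unweighted Dirichlet eigenvalue of a two-phase conductor, Casado-D\'iaz \cite{CD1,CD2} removed the regularity assumption on the design: among smooth simply connected domains with connected boundary, only balls carry a minimizer. We borrow from him the idea of showing first that the flux is in $\mathrm H^1$ and is curl-free. In his problem, the right-hand side of the state equation is continuous and positive. Here it jumps across the unknown interface, and changes sign there.

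\paragraph{Outline of the article.}
The results are stated in Sections \ref{s:relax} and \ref{s:main}. Section \ref{s:proofrelax} deals with the relaxed problem. Section \ref{s:proofs} contains the proofs of the three main theorems, and Section \ref{s:persp} lists the cases which remain open. Radial configurations and generic domains are treated in the appendices.

\subsection{Relaxation of the optimal design problem}\label{s:relax}

The following assumptions hold throughout the article.
\begin{itemize}
\item $n\geq2$, and $\Omega$ is a bounded connected open set with a connected Lipschitz boundary. If $\beta<\infty$, this boundary is $C^\infty$.
\item $\alpha>0$. If $\beta=0$, then $\alpha<\bar\alpha=\frac1{1+\kappa}\ln\frac{\kappa+m_0}{\kappa(1-m_0)}$.
\end{itemize}
The last condition comes from \cite{CDP}, and only excludes the trivial case $\lambda_*^0=0$. No other restriction is put on $\alpha$. We set
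\[
k_0=e^{\alpha},\quad k_1=e^{-\alpha\kappa},\quad b_0=-e^{-\alpha},\quad b_1=\kappa e^{\alpha\kappa},\quad K=\frac{b_1-b_0}{k_0-k_1}>0,
\]
and we let $k(\theta)=(1-\theta)k_0+\theta k_1$ and $b(\theta)=(1-\theta)b_0+\theta b_1$. The relaxed problem consists in minimizing
\[
\mathcal R(\theta,v)=\frac{\int_\Omega|\nabla v|^2/k(\theta)+\beta\int_{\partial\Omega}v^2}{\int_\Omega b(\theta)v^2}
\quad\text{subject to}\quad 0\leq\theta\leq1,\quad \int_\Omega\theta\leq\frac{1-m_0}{1+\kappa}|\Omega|,
\]
among the pairs with a positive denominator. The function $\theta$ is the local proportion of favorable habitat. A minimizer $(\theta,u)$ with $u\geq0$ is called an \emph{optimal pair}. It is called \emph{classical} if $\theta$ is a characteristic function.

\begin{theorem}\label{t:relax}
Optimal pairs exist, and $\min\mathcal R=\lambda_*^\beta>0$. The solutions of Problem \eqref{P} are exactly the weights $(\kappa+1)\theta-1$ given by classical optimal pairs. In particular, they are bang-bang. If Problem \eqref{P} has no solution, then no minimizing sequence has a subsequence converging in $\mathrm L^1(\Omega)$, so that its total variation tends to infinity.
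\end{theorem}

\subsection{Main results}\label{s:main}

We denote by $\II$ the second fundamental form of $\partial\Omega$ and by $H$ its trace, with the sign for which $H=(n-1)/R$ on a ball of radius $R$. A weight is said to be \emph{centered} if $\Omega$ is a ball and the weight equals $\kappa$ on a concentric ball and $-1$ elsewhere.

\paragraph{Neumann boundary conditions.}

\begin{theorem}[Neumann case]\label{t:N}
Let $\beta=0$. If Problem \eqref{P} has a solution, then $\II(\xi,\xi)=0$ for some unit vector $\xi$ tangent to $\partial\Omega$. In particular, there is no solution if $\Omega$ is uniformly convex.
\end{theorem}

\paragraph{Robin boundary conditions.}
The function $\beta\mapsto\lambda_*^\beta$ is positive and concave on $(0,\infty)$, so $\lambda_*^\beta/\beta$ is continuous and non-increasing. Hence
\begin{equation}\label{eq:Hbeta}
H_\beta=\beta e^{\alpha}-e^{-\alpha}\,\frac{\lambda_*^\beta}{\beta}
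\end{equation}
increases with $\beta$ and tends to $+\infty$. Moreover, there are unique numbers $\beta_1>\beta_2>0$ such that
\[
K\lambda_*^{\beta_1}=\beta_1^2,\qquad K\lambda_*^{\beta_2}=4\beta_2^2 .
\]

\begin{theorem}[Robin case]\label{t:R}
Let $\beta\in(0,\infty)\setminus\{\beta_1,\beta_2\}$, and let $m$ solve Problem \eqref{P}. Then one of the following holds.
\begin{itemize}
\item[(a)] $\Omega$ is a ball, $m$ is centered and $H\leq H_\beta$.
\item[(b)] $\beta<\beta_1$, the function $H$ takes the value $H_\beta$ on $\partial\Omega$, and $\partial\Omega$ contains a non-constant real-analytic arc.
\end{itemize}
\end{theorem}

For such $\beta$, there is thus no solution if $H_\beta<\min H$, and only a ball can carry one if $H_\beta>\max H$.

\paragraph{Dirichlet boundary conditions.}

\begin{theorem}[Dirichlet case]\label{t:D}
Let $\beta=\infty$. Problem \eqref{P} has a solution if and only if $\Omega$ is a ball. In that case, every solution is centered.
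\end{theorem}

\paragraph{Generic habitats.}
We write smooth domains as $\{F<0\}$, where $F$ is a $C^\infty$ function on a large closed ball, is positive on its boundary, and has $0$ as a regular value. A property is \emph{generic} if it holds for a residual set of such functions.

\begin{corollary}\label{c:gen}
A generic smooth domain with connected boundary has the following property. For all $\alpha>0$, $\kappa>0$ and $m_0\in(0,1)$, there are at most two values of $\beta\in(0,\infty]$ for which Problem \eqref{P} has a solution.
\end{corollary}

\subsection{Comments on the results}

Existence holds for $\alpha=0$, and for $n=1$ and small $\alpha$. Our results show that both cases are singular. In a typical habitat, an arbitrarily weak bias makes it profitable to mix favorable and unfavorable regions on finer and finer scales: every optimal pair has $0<\theta<1$ on a set of positive measure.

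The one-dimensional threshold of \cite{CDP} is the equation $H_\beta=0$. Theorem \ref{t:R} thus brings in a curvature correction. In a convex habitat, it excludes minimizers (for $\beta\neq\beta_1,\beta_2$) in the whole regime $\lambda_*^\beta>\beta^2e^{2\alpha}$, where the one-dimensional optimum touches the boundary.

The proofs have to overcome three difficulties. First, the jump of the weight puts a term of the wrong sign in the estimate for the flux. We control it by an exact cancellation (Lemma \ref{l:flux}). Second, the eigenfunction may have local minima, and the interface may a priori contain infinitely many nested components, so that Serrin's theorem does not apply. We run the moving plane method with polarization in place of the comparison principle (Lemma \ref{l:closed}). Third, the interface may reach $\partial\Omega$ when $\beta<\infty$, and the problem is then only partially overdetermined. We find local obstructions at the contact points (Sections \ref{s:trans} and \ref{s:tang}).

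\section{Proof of Theorem \ref{t:relax}}\label{s:proofrelax}

The argument follows \cite{MT,CL,MNP}.

\paragraph{Step 1. Existence of optimal pairs.}
Take a minimizing sequence $(\theta_j,v_j)$ with $\|v_j\|_{\mathrm L^2}=1$. Up to a subsequence, $\theta_j\rightharpoonup\theta$ weakly-$*$ and $v_j\rightharpoonup v$ in $\mathrm H^1$. The denominators converge. The numerator is lower semicontinuous, since $(k,\xi)\mapsto|\xi|^2/k$ is convex. It is positive at $(\theta,v)$ unless $\beta=0$ and $v$ is constant. That case is excluded, because $\alpha<\bar\alpha$ gives $\int_\Omega b(\theta)<0$. The limit denominator is therefore positive, $(\theta,|v|)$ is an optimal pair, and $\min\mathcal R>0$.

In the same way, the infimum \eqref{eq:lambda} is attained at a non-negative function, which is positive by Harnack's inequality. For $\beta=0$, this uses the second inequality in \eqref{eq:chord} below.

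\paragraph{Step 2. Comparison of the two problems.}
Let $m\in\cM$ and $\theta=(m+1)/(\kappa+1)$. Then
\begin{equation}\label{eq:chord}
e^{-\alpha m}\leq k(\theta),\qquad me^{\alpha m}\leq b(\theta),
\end{equation}
with strict inequalities where $0<\theta<1$. The first one is convexity. The second one holds because $b$ is increasing, while $se^{\alpha s}$ is decreasing for $s\leq-1/\alpha$ and strictly convex for $s\geq-1/\alpha$. Hence $\lambda_1^\beta(m)\geq\min\mathcal R$, and equality forces $\theta$ to belong to a classical optimal pair.

Conversely, we use the lamination lemma \cite{MT}. Given $(\theta,v)$, there are sets $E_j$ of measure $\int_\Omega\theta$ and functions $v_j\in v+\mathrm H^1_0(\Omega)$ such that $\chi_{E_j}\rightharpoonup\theta$ weakly-$*$, $v_j\rightharpoonup v$ in $\mathrm H^1$, and
\[
\int_\Omega|\nabla v_j|^2/k(\chi_{E_j})\longrightarrow\int_\Omega|\nabla v|^2/k(\theta).
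\]
(The sets $E_j$ consist of thin layers orthogonal to $\nabla v$.) Thus $\lambda_*^\beta=\min\mathcal R$, and the description of the solutions follows.

\paragraph{Step 3. Minimizing sequences.}
Assume that a minimizing sequence $m_j$ converges a.e. to $m$. Along a subsequence, its normalized eigenfunctions satisfy $v_j\rightharpoonup v$ and $e^{\alpha m_j/2}\nabla v_j\rightharpoonup e^{\alpha m/2}\nabla v$. As in Step 1, we get $\int_\Omega me^{\alpha m}v^2>0$, so $m\in\cM$, and $m$ solves \eqref{P}. The last assertion follows from the compact embedding of $BV(\Omega)$ in $\mathrm L^1(\Omega)$.\qed

\paragraph{Optimality conditions.}
Let $(\theta,u)$ be an optimal pair. From now on, we write $\lambda=\lambda_*^\beta$, $k=k(\theta)$, $b=b(\theta)$ and
\[
A=K\lambda,\qquad D=Ak+\lambda b,\qquad \sigma=\nabla u/k .
\]
By the choice of $K$, the quantity $D$ is a positive \emph{constant}, independent of $\theta$. The function $u$ is a weak solution of
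\begin{equation}\label{eq:state}
-\Div\sigma=f:=\lambda bu=(D-Ak)u\ \text{ in }\Omega,\qquad \sigma\cdot\nu=-\beta u\ \text{ on }\partial\Omega,
\end{equation}
with $u=0$ on $\partial\Omega$ if $\beta=\infty$. By the De Giorgi--Nash--Moser theory, $u$ is H\"older continuous on $\overline\Omega$. It is positive in $\Omega$, and on $\overline\Omega$ if $\beta<\infty$.

Differentiating $\mathcal R(\cdot,u)$ shows that $\theta$ maximizes $\theta'\mapsto\int_\Omega\theta'(Au^2-|\sigma|^2)$ among admissible proportions. Hence there is a multiplier $\eta\geq0$ such that
\begin{equation}\label{eq:switch}
\theta=1\ \text{ a.e. on }\{S>0\},\qquad\theta=0\ \text{ a.e. on }\{S<0\},\qquad\text{where } S=Au^2-\eta-|\sigma|^2 .
\end{equation}
We set $t_0=\sqrt{\eta/A}$.

\section{Proofs of Theorems \ref{t:N}, \ref{t:R} and \ref{t:D}}\label{s:proofs}

In this section, $(\theta,u)$ is any \emph{classical} optimal pair, and $\eta\geq0$ is any number for which \eqref{eq:switch} holds. Besides Hopf's lemma, which is valid in $C^{1,\gamma}$ domains, we use the following results.

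\begin{itemize}
\item[(R1)] \cite{DL} If $V\in \mathrm W^{1,1}_{\rm loc}$, $k\in\mathrm L^\infty$ and $\Div(kV)=0$, then $\Div(\Xi(k)V)=(\Xi(k)-k\Xi'(k))\Div V$ for every $\Xi\in C^1(\R)$.
\item[(R2)] \cite{KN}, \cite[Section 8]{AC}, \cite[Section 6.7]{Mo} Let $v\in C^{1,\gamma}$ solve $\Delta v=F(v,\nabla v)$ on one side of a $C^{1,\gamma}$ graph, where $F$ is a polynomial. If $v=0$ and $|\nabla v|=h>0$ on the graph, with $h$ constant, then the graph is analytic and $v$ is analytic up to it. The local analytic bounds depend only on $h$, on the $C^{1,\gamma}$ norms, and on bounds for the degree and the coefficients of $F$.
\item[(R3)] \cite{Se} Let $v\in C^2(\overline G)$ be a positive solution of $-\Delta v=c_1v+c_2$ in a smooth bounded connected domain $G$, with $v=0$ and $|\nabla v|$ constant on $\partial G$. Then $G$ is a ball and $v$ is radial. We also use the corner lemma from the proof of this result: a $C^2$ solution $d\geq0$ of $\Delta d+cd=0$ in a smooth right-angled corner is zero if it vanishes, with its first and second derivatives, at a point of the edge.
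\end{itemize}

\subsection{The flux is a gradient}

\begin{lemma}\label{l:flux}
One has $\sigma\in\mathrm H^1_{\rm loc}(\Omega)$ and $\partial_i\sigma_j=\partial_j\sigma_i$ for all $i,j$.
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(\Omega)$ and a unit vector $e$. For small $r>0$, write
\[
g_\pm(x)=g(x\pm re),\qquad [g]=g_+-g_-,\qquad \bar g=(g_++g_-)/2 .
\]
Let $\mu(r)$ be the supremum of $\|\zeta[\sigma]\|_{\mathrm L^2}$ over all steps at most $r$. By \eqref{eq:switch}, $[k][S]\leq0$. Therefore
\begin{align*}
[\sigma]\cdot[\nabla u]&=\bar k|[\sigma]|^2+\tfrac12[k][|\sigma|^2]\ \geq\ k_1|[\sigma]|^2+\tfrac A2[k][u^2],\\
[f][u]&=\lambda\bar b\,[u]^2-\tfrac A2[k][u^2].
\end{align*}
Testing $-\Div[\sigma]=[f]$ with $\zeta^2[u]$ gives
\begin{equation}\label{eq:dq}
k_1\|\zeta[\sigma]\|_{\mathrm L^2}^2\leq A|I(r)|+Cr^2+Cr\mu(r),\qquad I(r)=\int\zeta^2[k][u^2].
\end{equation}
If $k$ is replaced by a smooth function in $I$, an integration by parts yields
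\[
I'(r)=-2\int\partial_e(\zeta^2)\,\bar k\,[u^2]+2\int\zeta^2\big(k_+\,\partial_e(u^2)_--k_-\,\partial_e(u^2)_+\big).
\]
Integrated in $r$, this identity extends to every bounded $k$ by approximation. Now $\nabla(u^2)=2ku\sigma$, so the last term equals $-4\int\zeta^2k_+k_-[u\sigma]\cdot e$, in which no difference of $k$ appears. Hence $|I'(r)|\leq Cr+C\mu(r)$. Since $I(0)=0$, inequality \eqref{eq:dq} gives $\mu(r)^2\leq Cr^2+Cr\mu(r)$. Thus $\mu(r)\leq Cr$, and $\sigma\in\mathrm H^1_{\rm loc}$.

Let $V=\sigma_je_i-\sigma_ie_j$. Then $\Div(kV)=0$, because $k\sigma$ is a gradient. We apply (R1) with $\Xi(s)=(s-k_0)(s-k_1)$. As $\Xi(k)=0$ and $k\Xi'(k)\neq0$ a.e., we obtain $\Div V=0$.
\end{proof}

Locally, we can thus write $\sigma=\nabla w$ with $-\Delta w=f\in\mathrm L^\infty$. It follows that $w\in\mathrm W^{2,p}$ for all $p<\infty$, that \emph{$\sigma$ is continuous}, and that $u$ is locally Lipschitz. Moreover, $\sigma\neq0$ a.e., since $\Div\sigma\neq0$ a.e. Near a point where $\sigma\neq0$, we can take $w$ as a coordinate, and the relation $\nabla u=k\nabla w$ shows that
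\begin{equation}\label{eq:levels}
u\text{ is an increasing function of }w,\text{ and }\theta\text{ is a function of }w .
\end{equation}

If $\beta<\infty$, the same holds up to the boundary. Indeed, $\partial_\nu w=-\beta u$ is H\"older continuous, so $\sigma$ is continuous on $\overline\Omega$ and $u$ is Lipschitz. The field $\sigma/u$ is curl-free too, and its local potentials $Z$ solve
\begin{equation}\label{eq:Z}
-\Delta Z=k|\nabla Z|^2+\lambda b=D+k(|\nabla Z|^2-A),\qquad\partial_\nu Z=-\beta .
\end{equation}
Hence $Z\in\mathrm W^{2,p}\cap C^{1,\gamma}$ up to $\partial\Omega$, for all $p<\infty$ and $\gamma<1$.

\subsection{The interface is overdetermined}

The switching function $S$ is more regular than each of its terms. It also satisfies a differential inequality, in the spirit of Weinberger's $P$-function \cite{We}.

\begin{lemma}\label{l:S}
One has $S\in\mathrm W^{2,p}_{\rm loc}(\Omega)$ for all $p<\infty$, and a.e. in $\Omega$,
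\begin{equation}\label{eq:S}
\tfrac12\Delta S\leq-Dk(S+\eta)-\frac{D^2u^2}{n-1}+C\,\frac{u|\nabla S|}{|\sigma|}.
\end{equation}
\end{lemma}

\begin{proof}
Since $Aku+f=Du$, we have
\[
\tfrac12\nabla S=Aku\sigma-\nabla^2w\,\sigma=Du\sigma-(\nabla^2w\,\nabla w-\Delta w\,\nabla w).
\]
The distributional divergence of the last bracket is $|\nabla^2w|^2-(\Delta w)^2$. Therefore
\[
\tfrac12\Delta S=D(k|\sigma|^2-uf)+f^2-|\nabla^2w|^2,
\]
which belongs to every $\mathrm L^p_{\rm loc}$. Let $q=\sigma\cdot\nabla S/(2|\sigma|^2)$. The second derivative of $w$ in the direction $\sigma/|\sigma|$ is $Aku-q$, so the trace of $\nabla^2w$ on $\sigma^\perp$ is $q-Du$. Thus
\[
|\nabla^2w|^2\geq(Aku)^2+\frac{D^2u^2}{n-1}-Cu|q|.
\]
We conclude by noting that $f^2-Duf-(Aku)^2=-DAku^2$.
\end{proof}

For $j=0,1$, let $E_j$ be the largest open set on which $\theta=j$ a.e. The function $u$ is analytic in these sets: it solves $\Delta u=\lambda u$ in $E_0$ and $-\Delta u=\lambda\kappa u$ in $E_1$. The \emph{interface} is $\Gamma=\Omega\setminus(E_0\cup E_1)$. By continuity, $S=0$ on $\Gamma$. We set
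\[
\Gamma^*=\Gamma\cap\{\sigma\neq0\}=\Gamma\cap\{u>t_0\}.
\]
We will need no information on the structure of $\Gamma\setminus\Gamma^*$.

\begin{lemma}\label{l:interface}
\begin{itemize}
\item[(i)] $\Gamma^*$ is an analytic hypersurface on which $\nabla S\neq0$, and $u$ is analytic up to it from both sides. Each of its connected components is closed in $\Omega$, and $u$ and $|\sigma|$ are constant on it.
\item[(ii)] $S>0$ in $E_1\cap\{u>t_0\}$.
\item[(iii)] $\Gamma^*$ is not empty.
\item[(iv)] Let $t>t_0$, and let $W$ be a component of $\{u>t\}$ which does not meet $\Gamma^*$. If $\beta>0$ or $\overline W\subset\Omega$, then $W\subset E_1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:S}, we have $\Delta S\leq-c<0$ near any point where $S=0$, $\nabla S=0$ and $\sigma\neq0$. Such a point is not a local minimum of $S$, which proves (ii).

(i) Let $x_0\in\Gamma^*$ and $w(x_0)=0$. By \eqref{eq:levels}, $\Gamma$ is a union of level sets of $w$ near $x_0$. Suppose that $\nabla S(x_0)=0$, so that $\Delta S\leq-c$ in a small ball $\B$ centered at $x_0$.

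If the level $0$ is isolated among those contained in $\Gamma$, one side of $\{w=0\}$ lies in $E_1$. Hopf's lemma on that side gives $\nabla S(x_0)\neq0$, a contradiction.

Otherwise, $\Gamma$ contains levels $s_j\to0$, say with $s_j>s_{j+1}>0$. Choose $x_j\to x_0$ with $w(x_j)=s_{j+1}$. The function $S+\frac c{4n}|x-x_j|^2$ is strictly superharmonic in $\B\cap\{0<w<s_j\}$. For large $j$, it is non-negative on the boundary of this set, because $S$ vanishes on the two level sets and is uniformly small between them. It is then positive at $x_j$, whereas $S(x_j)=0$.

Hence $\nabla S(x_0)\neq0$, and $\Gamma=\{S=0\}=\{w=0\}$ near $x_0$. On this $C^{1,\gamma}$ hypersurface, $u$ is constant, and so is $|\sigma|^2=Au^2-\eta$. Analyticity follows from (R2). The components are closed in $\Omega$ because $|\sigma|$ is a positive constant on each of them.

(iii) Since $\sigma\neq0$ a.e., we have $u>t_0$ a.e. on $\{\theta=1\}$, which has positive measure. If $\Gamma^*$ were empty, some component $W$ of $\{u>t_0\}$ would lie in $E_1$. The volume constraint gives $W\neq\Omega$, so some ball contained in $W$ touches $\partial W$ at a point of $\Omega$. There, $u=t_0$ and $S\geq0$, hence $\sigma=0$. This contradicts Hopf's lemma for the superharmonic function $u$.

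(iv) If $0<\beta<\infty$, then $u$ increases along inner normals near $\partial\Omega$. In all the cases considered, $\max_{\overline W}u$ is therefore attained in $W$. At such a point, $\sigma=0$ by \eqref{eq:levels}, so $S>0$. Since $W$ is connected and does not meet $\Gamma$, it lies in $E_1$.
\end{proof}

\subsection{A closed interface forces radial symmetry}

We say that $u$ is \emph{somewhere radial} if, on some non-empty open set, it depends only on the distance to a point of $\Omega$. The following result is proved in Appendix \ref{a:radial}.

\begin{proposition}\label{p:radial}
If $u$ is somewhere radial, then $\beta>0$, $\Omega$ is a ball and $(\kappa+1)\theta-1$ is centered. If moreover $\beta<\infty$, then $H\leq H_\beta$.
\end{proposition}

\begin{lemma}\label{l:closed}
If $\Gamma^*$ has a compact component, then $u$ is somewhere radial.
\end{lemma}

\begin{proof}
\emph{Step 1. Choice of the component.}
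A compact component $\Gamma_1$ bounds a bounded domain $G$. Since $\partial\Omega$ is connected, so is $\R^n\setminus\Omega$, and therefore $\overline G\subset\Omega$. For $t>t_0$, the set $\Gamma\cap\overline G\cap\{u\geq t\}$ is a compact manifold and has finitely many components. We may thus replace $\Gamma_1$ by a component in $\overline G$ on which $u$ is largest, and which is innermost among those. Let $u=t$ and $|\sigma|=h$ on $\Gamma_1=\partial G$. Then $G\cap\{u\geq t\}$ does not meet $\Gamma$.

Let $\mathcal Z=G\cap\{u=t\}$. This set is compact, since $h>0$. We claim that
\begin{equation}\label{eq:inner}
\mathcal Z\subset E_1\quad\text{and}\quad|\sigma|<h\ \text{ on }\mathcal Z .
\end{equation}
As $S=h^2-|\sigma|^2$ on $\mathcal Z$, this is clear where $\sigma=0$. Any other point of $\mathcal Z$ is a limit of points of $G\cap\{u>t\}$, and Lemma \ref{l:interface} (iv) and (ii) apply.

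\emph{Step 2. Moving planes.}
Let $v=\pm(u-t)$, with the sign for which $v>0$ in $G$ near $\Gamma_1$. Fix a unit vector $e$. A prime denotes reflection, of sets or of functions, in the plane $T=\{x\cdot e=s\}$. Set
\[
C=G\cap\{x\cdot e>s\},\qquad\Sigma=C\cup(G\cap T)\cup C'.
\]
We decrease $s$ from $\max_{\overline G}x\cdot e$, and stop the first time one of the following occurs:
\begin{itemize}
\item[(1)] $C'$ is internally tangent to $\Gamma_1$ at a point $x_1\notin T$;
\item[(2)] $T$ is orthogonal to $\Gamma_1$ at a point $x_1$;
\item[(3)] $\overline\Sigma$ contains a point $x_1$ of $\mathcal Z$.
\end{itemize}
Until then, $\Sigma$ increases, and it is a union of open segments parallel to $e$ with one end on $\Gamma_1$. At the stopping position, we thus have $\Sigma\subset G\setminus\mathcal Z$ and $v>0$ in $\Sigma$.

We now polarize (see \cite{BS} for this operation). Set $\tilde v=\min(v,v')$ in $C$, $\tilde v=\max(v,v')$ in $C'$, and $\tilde v=v$ elsewhere. Since $v=0\leq v'$ on $\Gamma_1\cap\partial C$, the function $\tilde u=t\pm\tilde v$ is locally Lipschitz. It is obtained from $u$ by exchanging the values on $C\cap\{v>v'\}$ with those on the mirror image of this set. We define $\tilde\theta$ by the same exchange. This preserves $\int_\Omega\theta$ and every integral in $\mathcal R$.

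Hence $(\tilde\theta,\tilde u)$ is a classical optimal pair, and it satisfies \eqref{eq:switch} with the same $\eta$. In particular, its flux $\tilde\sigma$ is continuous and its switching function $\tilde S$ is $C^1$.

\emph{Step 3. Case (3) does not occur.}
In this case, $x_1\in\Gamma_1'\setminus T$ and $v(x_1)=v'(x_1)=0$. By \eqref{eq:inner}, $v$ is smooth near $x_1$ and $|\nabla v(x_1)|<k_1h$. The derivative of $v'$ along the inner normal of $C'$ is $k_0h$ or $k_1h$, hence at least $k_1h$. Thus $v'>v$ in a small open cone of $C'$ with vertex $x_1$, which gives $|\tilde\sigma(x_1)|=h$. But $\tilde\sigma=\sigma$ outside $\overline\Sigma$, which gives $|\tilde\sigma(x_1)|<h$.

\emph{Step 4. Symmetry.}
We have $\tilde S=S$ outside $G$, so $\nabla\tilde S=\nabla S\neq0$ on $\Gamma_1$. In an inner collar of $\Gamma_1$, the functions $\tilde\theta$ and $\theta$ are therefore equal to the same constant. There, $\tilde u$ and $u$ solve the same linear equation with the same Cauchy data, so they coincide.

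It follows that $d=v-v'$ is non-negative in $C'$ near $x_1$, where it solves $\Delta d+cd=0$ with $c\in\{-\lambda,\lambda\kappa\}$. In case (1), $d$ and $\nabla d$ vanish at $x_1$. In case (2), $\nabla^2d$ vanishes too, by Serrin's computation \cite{Se}, which only uses the position of $T$ and the fact that $v$ and $|\nabla v|$ are constant on $\Gamma_1$. By Hopf's lemma or the corner lemma, $d=0$ in $C'$ near $x_1$.

Since $v>0$ in the collar, $\Gamma_1'$ and $\Gamma_1$ share an open piece. These compact connected analytic hypersurfaces must then coincide. So $\Gamma_1$ has a plane of symmetry orthogonal to every direction, and it is a sphere. By uniqueness for the Cauchy problem, $u$ is radial in the collar.
\end{proof}

\subsection{Transversal contact with the boundary}\label{s:trans}

In Sections \ref{s:trans} and \ref{s:tang}, we assume that $\beta<\infty$ and that $u$ is not somewhere radial. By Lemma \ref{l:closed}, the closure of every component of $\Gamma^*$ meets $\partial\Omega$.

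Near a boundary point, we use coordinates $y=(y',y_n)$ centered at that point, where $y_n$ is the distance to $\partial\Omega$ and $y'$ are normal coordinates on $\partial\Omega$. We write $\partial$ for derivatives in $y$, and $g^{ij}$ for the inverse metric. Thus $g^{ij}(0)=\delta_{ij}$, and $\partial_ng^{ij}(0)=2\,\II(e_i,e_j)$ for $i,j<n$. For $\omega\in(0,\pi/2]$, let
\[
N=\sin\omega\,e_1+\cos\omega\,e_n,\qquad\tau=-\cos\omega\,e_1+\sin\omega\,e_n,\qquad z=y_1+iy_n,
\]
\[
\Psi(y)=-\frac12\max(N\cdot y,0)^2+\frac{\sin2\omega}{4\pi}\re\big(z^2(\log z-i\pi)\big),\qquad 0\leq\arg z\leq\pi .
\]
One checks that $-\sum_i\partial_{ii}\Psi=\chi_{\{N\cdot y>0\}}$ for $y_n>0$, and that $\partial_n\Psi=0$ for $y_n=0$. Logarithmic terms of this kind are familiar from the unstable obstacle problem \cite{MW}.

\begin{lemma}\label{l:exp}
Let $Y\in\mathrm W^{2,2n}$ be defined on a half-ball $\B^+_{r_0}$, with $\partial_nY=0$ for $y_n=0$. Assume that
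\[
-\sum_i\partial_{ii}Y=c_0+J\chi_{\{N\cdot y>0\}}+R,\qquad\|R\|_{\mathrm L^{2n}(\B_r^+)}=O(r^{1/2+\eps}),
\]
for some constants $c_0$, $J$ and $\eps\in(0,1)$. Then there is a symmetric matrix $M$, with $M_{in}=0$ for $i<n$, such that
\[
\partial Y(y)=\partial Y(0)+J\,\partial\Psi(y)+My+o(|y|).
\]
\end{lemma}

\begin{proof}
The even extension of $Y-J\Psi+c_0y_n^2/2$ is the sum of a harmonic function and of the Newtonian potential of the even extension of $R$. Subtract from the gradient of the kernel its first order Taylor polynomial at $y=0$. For $|x|>2|y|$, the remainder is $O(|y|^2|x|^{-n-1})$. For $|x|<2|y|$, we estimate its three terms separately. By H\"older's inequality on dyadic annuli, both regions contribute $O(|y|^{1+\eps})$. This gives the expansion, and evenness gives $M_{in}=0$.
\end{proof}

\begin{lemma}\label{l:trans}
Let $x_0\in\overline{\Gamma^*}\cap\partial\Omega$ be such that $|\sigma(x_0)|>\beta u(x_0)$. If $\beta=0$, then $\II(\sigma,\sigma)=0$ at $x_0$. If $\beta>0$, then $\eta=0$.
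\end{lemma}

\begin{proof}
Let $Z(x_0)=0$ and $Q_0=|\nabla Z(x_0)|$. Since $\partial_nZ=\beta$ on $\partial\Omega$, we may choose the axes so that $\partial Z(0)=Q_0N$, with $\cos\omega=\beta/Q_0$. In the coordinates $(Z,y_2,\dots,y_n)$, the function $\theta$ depends only on $Z$, as in \eqref{eq:levels}. So $\Gamma$ is locally a closed union of level sets of $Z$. It contains the level $0$, which is isolated by Lemma \ref{l:interface} (i). Near $x_0$, we thus have $\Gamma=\{Z=0\}$, with one phase on each side.

By \eqref{eq:Z}, Lemma \ref{l:exp} applies to $Y=Z-\beta y_n$, with
\[
J=\pm(k_0-k_1)(A-Q_0^2)=\pm(k_0-k_1)\,\eta/u(x_0)^2 .
\]
Indeed, $R$ is the sum of a term $O(|y||\partial^2Z|)$, of a term $O(|y|^\gamma)$, and of a bounded term supported in $\{|N\cdot y|\leq C|y|^{1+\gamma}\}$.

Let $y(s)=s\tau+O(s^{1+\gamma})$, $s>0$, be the curve along which $\Gamma$ meets the $(y_1,y_n)$-plane. Along it, $g^{ij}\partial_iZ\,\partial_jZ=Q_0^2$ and
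\begin{equation}\label{eq:log}
\partial\Psi(y(s))=\frac{\sin2\omega}{4\pi}\,s\ln s\;\partial(\re z^2)(\tau)+O(s).
\end{equation}
In complex notation, $\tau=-e^{-i\omega}$ and $N=ie^{-i\omega}$, so $N\cdot\partial(\re z^2)(\tau)=2\re(\tau N)=-2\sin2\omega$. The coefficient of $s\ln s$ in $g^{ij}\partial_iZ\,\partial_jZ$ must vanish, whence $J\sin^22\omega=0$. If $\beta>0$, then $0<\omega<\pi/2$, and we get $\eta=0$.

If $\beta=0$, then $N=e_1$ and $\tau=e_n$. Since $M_{1n}=0$, we have $\partial_1Z(y(s))=Q_0+o(s)$, and the other derivatives are $O(s)$. Hence
\[
Q_0^2=Q_0^2\big(1+2s\,\II(e_1,e_1)\big)+o(s),
\]
which gives $\II(e_1,e_1)=0$.
\end{proof}

The constraint on the resources need not be active, as observed in \cite{CDP}, so we must also consider the case $\eta=0$. The obstruction then appears at the next order.

\begin{lemma}\label{l:eta0}
If $\beta>0$ and $\eta=0$, then $\beta\in\{\beta_1,\beta_2\}$.
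\end{lemma}

\begin{proof}
Here $\Gamma=\Gamma^*$ and $S=u^2(A-P)$, where $P=|\nabla Z|^2$. Since $P\geq\beta^2$ on $\partial\Omega$ and $\overline\Gamma$ meets $\partial\Omega$, we have $A\geq\beta^2$. Equality means that $\beta=\beta_1$, so we assume $A>\beta^2$. The local description in the previous proof then holds at every point of $\overline\Gamma\cap\partial\Omega$, with $\cos\omega=\beta/\sqrt A$.

In particular, $t=\max_{\overline\Gamma}u$ is the value of $u$ on some component of $\Gamma$. Let $x_0\in\partial\Omega$ lie in the closure of that component. By Lemma \ref{l:interface} (iv), $E_1=\{Z>0\}$ near $x_0$. The right-hand side of \eqref{eq:Z} is now a Lipschitz function of $P$. Hence $Z\in\mathrm W^{3,p}$ and $P\in C^{1,\gamma}$ up to the boundary, for all $p<\infty$ and $\gamma<1$. As $P=A$ on $\Gamma$, we have $\partial P(0)=\mu N$ for some $\mu\in\R$.

We claim that $\mu\neq0$. Otherwise, $|\nabla S|=O(|y|^\gamma)$ and $S=O(|y|^{1+\gamma})$ for every $\gamma<1$, and $S$ is superharmonic near $x_0$ by \eqref{eq:S}. Moreover, $S>0$ in $E_1$, whose tangent cone at $x_0$ is a wedge of opening $\pi-\omega>\pi/2$. The positive homogeneous harmonic function of this wedge, with zero boundary values, has degree $\pi/(\pi-\omega)<2$. That of a slightly smaller smooth cone still has degree less than $2$. By the maximum principle, a multiple of it bounds $S$ from below near $x_0$, a contradiction.

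We now differentiate \eqref{eq:Z} with respect to $y_i$, for $i<n$. The derivative of its right-hand side is $k\,\partial_iP$. Hence Lemma \ref{l:exp} applies to $Y=\partial_iZ$, with $J=(k_1-k_0)\mu N_i$, which is non-zero exactly for $i=1$. The remaining derivative $\partial_{nn}Z$ is given by the equation. With \eqref{eq:log}, we obtain
\[
\partial^2Z(y(s))=\partial^2Z(0)+c\,s\ln s\;\partial^2(\re z^3)(\tau)+O(s),\qquad c\neq0 .
\]
We also have $\dot y(s)=\tau+O(s)$ and $\partial Z(y(s))=\sqrt A\,N+O(s)$. The coefficient of $s\ln s$ in the identity $\frac{d}{ds}P(y(s))=0$ is therefore a non-zero multiple of $\re(\tau^2N)=\sin3\omega$. Thus $\omega=\pi/3$, that is, $A=4\beta^2$ and $\beta=\beta_2$.
\end{proof}

\subsection{Tangential contact with the boundary}\label{s:tang}

\begin{lemma}\label{l:tang}
If $\beta>0$ and $\eta>0$, then assertion (b) of Theorem \ref{t:R} holds.
\end{lemma}

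\begin{proof}
\emph{Step 1. The favorable region is a superlevel set.}
By Lemma \ref{l:trans}, $|\sigma|=\beta u$ on every component of $\Gamma^*$. Hence $A>\beta^2$, which means that $\beta<\beta_1$, and $u=t:=\sqrt{\eta/(A-\beta^2)}$ on the whole of $\Gamma^*$. Denoting by $\sigma_T$ the tangential part of $\sigma$, we have
\begin{equation}\label{eq:Sbd}
S=(A-\beta^2)(u^2-t^2)-|\sigma_T|^2\quad\text{on }\partial\Omega .
\end{equation}
By Lemma \ref{l:interface} (iv), $\{u>t\}\subset E_1$.

We also have $\{u<t\}\subset E_0$. Otherwise, some component $W$ of $\{t_0<u<t\}$ would lie in $E_1$. The superharmonic function $u$ attains its minimum over $\overline W$ on $\partial W$, and not on $\partial\Omega$, by \eqref{eq:Sbd}. It does so at a point of $\Omega$ where $u=t_0$. Near this point, a touching ball gives the same contradiction as in Lemma \ref{l:interface} (iii).

Since $u$ has no local minimum in $E_1$, it follows that $E_1=\{u>t\}$. We can take $Z=k^{-1}\ln(u/t)$ in the whole of $\Omega$.

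\emph{Step 2. The unfavorable region near a contact point.}
Let $O=\partial\Omega\cap\{u<t\}$, and let $x_1\in\partial\Omega$ satisfy $u(x_1)=t$. Since $\partial_nZ>0$ near $\partial\Omega$, we have $x_1\in\overline{E_1}$, and \eqref{eq:Sbd} gives $\sigma_T(x_1)=0$. Near $x_1$, the set $L=\{Z<0\}$ is therefore a thin layer,
\begin{equation}\label{eq:lens}
L=\{y'\in O,\ 0<y_n<\ell(y')\},\qquad \ell(y')\leq C\dist(y',\partial O)^{1+\gamma}.
\end{equation}
Its top is the interface, on which $|\nabla Z|=\beta$. In particular, $O$ is not empty, since $\overline{\Gamma^*}$ meets $\partial\Omega$.

Nor is $O$ dense in $\partial\Omega$. Indeed, if $u\leq t$ on $\partial\Omega$, a component $G$ of $E_1$ is a $C^{1,\gamma}$ domain with $u=t$ and $|\sigma|=\beta t$ on all of $\partial G$. By (R2) and (R3), $u$ is then radial in $G$, which was excluded.

Set $\psi=\beta y_n-Z$. Then $\psi$ and $\nabla\psi$ vanish at $x_1$, and $\psi\geq0$ in $\overline L$. We have $\partial_n\psi=0$ on the bottom of $L$, while $\partial_n\psi\geq0$ and $\psi=\beta y_n$ on its top. Since $\Delta y_n=-H$ on $\partial\Omega$ and $k_0\beta^2+\lambda b_0=\beta H_\beta$, equation \eqref{eq:Z} gives
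\begin{equation}\label{eq:psi}
\Delta\psi=\beta\big(H_\beta-H(x_1)\big)+o(1)\quad\text{in }L,\text{ as }y\to0 .
\end{equation}

\emph{Step 3. One has $H\leq H_\beta$ somewhere.}
Choose a geodesic ball $U\subset O$, with center $a$ and radius $r$, which touches $\partial O$ at a point $x_1$. We may shrink it while keeping $x_1$. Suppose that $H(x_1)>H_\beta$. For small $r$ and $\eps$, the function
\[
\psi-\eps\big(r^2-\dist(y',a)^2\big)
\]
is strictly superharmonic in the part of $L$ above $U$, and non-negative above $\partial U$. By Hopf's lemma and the signs of $\partial_n\psi$, it has no negative minimum on the top or the bottom. It is therefore non-negative, which contradicts $\nabla\psi(x_1)=0$.

\emph{Step 4. One has $H\geq H_\beta$ somewhere.}
Choose a geodesic ball in $\partial\Omega\setminus\overline O$ which touches $\overline O$ at a point $x_1$. By \eqref{eq:lens}, $|L\cap\B_r^+|=O(r^{n+\gamma})$, so Lemma \ref{l:exp} applies to $\psi$ with $J=0$. Thus $\psi=\frac12y\cdot My+o(|y|^2)$. As $\psi\leq0$ on the touching ball, $M$ is non-positive on tangent vectors. Since $y_n=o(|y|)$ in $\overline L$, we get
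\begin{equation}\label{eq:flat}
\psi=o(|y|^2)\quad\text{in }\overline L .
\end{equation}
Suppose that $H(x_1)<H_\beta$. For small $r$, pick $a\in O$ with $|a|<r$, and let $q=\eps y_n^2+\eps^2|y'-a|^2$, where $\eps$ is small and independent of $r$. By \eqref{eq:psi}, $\psi-q$ is strictly subharmonic in $L\cap\{|y'-a|<r\}$. It is positive at $(a,0)$. By Hopf's lemma, its maximum is not attained on the bottom at a point with $|y'-a|<r$.

Assume that it is attained on the top at such a point. There, $\nabla(\psi-q)=\mu\nabla Z$ with $\mu\geq0$, that is, $\beta\nabla y_n-\nabla q=(1+\mu)\nabla Z$. Taking norms gives
\[
|\nabla q|^2\geq2\beta\,\partial_nq=4\beta\eps y_n .
\]
But $\eps^2|y'-a|^2\leq q<\psi=\beta y_n$ at this point, so $y_n>0$ and $|\nabla q|^2\leq C\eps^2y_n$. This is impossible for small $\eps$.

The maximum is thus attained where $|y'-a|=r$, and $\psi\geq\eps^2r^2$ there. This contradicts \eqref{eq:flat}. By Step 3 and the connectedness of $\partial\Omega$, the function $H$ takes the value $H_\beta$.

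\emph{Step 5. The boundary contains an analytic arc.}
Let $a\in O$ be at a small distance $\delta$ from $\partial O$, and let $x\in\Gamma$ be the point above $a$. In the ball $\B_{\delta/2}(x)$, the interface is a complete graph whose upper side lies in $E_1$. On that side, the functions $Z_\delta=\delta^{-1}Z(x+\delta\,\cdot)$ are uniformly bounded in $C^{1,\gamma}$ and solve
\[
-\Delta Z_\delta=\delta(k_1|\nabla Z_\delta|^2+\lambda b_1),
\]
with $Z_\delta=0$ and $|\nabla Z_\delta|=\beta$ on the graph. By (R2), the rescaled graphs satisfy analytic bounds independent of $\delta$ near the origin.

We apply the Cauchy--Kovalevskaya theorem in the rescaled variables. It provides an analytic solution $Z^0$ of $-\Delta Z^0=k_0|\nabla Z^0|^2+\lambda b_0$, with the Cauchy data of $Z$ on $\Gamma$, in a ball $\B_{c\delta}(x)$ where $c>0$ is independent of $\delta$. By \eqref{eq:lens}, this ball contains the segment from $x$ to $a$ when $\delta$ is small. The functions $te^{k_0Z^0}$ and $u$ solve the same linear equation in $L$, with the same Cauchy data, so they agree in $L$ near this segment. Hence $Z$ has an analytic extension $Z^0$ to a full neighborhood of $a$, and $\nu\cdot\nabla Z^0=-\beta$ on $\partial\Omega$ there.

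If the tangential gradient $\nabla Z^0+\beta\nu$ vanishes identically near $a$, then $\partial\Omega$ is locally a regular level set of $Z^0$, and we are done. Otherwise, consider the Hamiltonian $\xi\cdot\nabla Z^0(x)+\beta|\xi|$, which is analytic for $\xi\neq0$. It vanishes on the Lagrangian manifold $\{(x,s\nu(x)),\ x\in\partial\Omega,\ s>0\}$, so its flow preserves this manifold. The trajectories project onto analytic arcs of $\partial\Omega$ with velocity $\nabla Z^0+\beta\nu$, and one of these arcs is not constant.
\end{proof}

\subsection{Conclusion}

Let $m$ solve Problem \eqref{P}, and let $(\theta,u)$ be the corresponding classical optimal pair. By Lemma \ref{l:interface}, $\Gamma^*$ has a component $\Gamma_1$, on which $u$ and $|\sigma|$ are positive constants.

\paragraph{Proof of Theorem \ref{t:N}.}
By Proposition \ref{p:radial}, $u$ is not somewhere radial. By Lemma \ref{l:closed}, $\overline{\Gamma_1}$ meets $\partial\Omega$. At a common point, $\sigma$ is a non-zero tangent vector, and Lemma \ref{l:trans} applies.\qed

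\paragraph{Proof of Theorem \ref{t:R}.}
If $u$ is somewhere radial, Proposition \ref{p:radial} gives (a). Otherwise, Lemma \ref{l:eta0} gives $\eta>0$, and Lemma \ref{l:tang} gives (b).\qed

\paragraph{Proof of Theorem \ref{t:D}.}
Since $u=0$ on $\partial\Omega$, the component $\Gamma_1$ is compact. By Lemma \ref{l:closed} and Proposition \ref{p:radial}, $\Omega$ is a ball and $m$ is centered. Existence in the ball is Lemma \ref{l:ball} below.\qed

\paragraph{Proof of Corollary \ref{c:gen}.}
By Appendix \ref{a:gen}, the boundary of a generic domain contains no non-constant analytic arc. Such a domain is not a ball, and Theorems \ref{t:R} and \ref{t:D} apply.\qed

\section{Perspectives}\label{s:persp}

Some cases are not decided by our results.
\begin{itemize}
\item \emph{(Neumann conditions)} We do not treat habitats which are not uniformly convex. The interface may then reach the boundary at points where $\II(\sigma,\sigma)=0$, as a flat interface does in a cylinder.
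\item \emph{(Robin conditions)} We do not know whether alternative (b) of Theorem \ref{t:R}, or the values $\beta_1$ and $\beta_2$, produce solutions which are not centered. Nor do we determine the values of $\beta$ for which the ball carries a solution.
\item \emph{(Fragmentation)} When existence fails, it would be useful to locate the mixing zone $\{0<\theta<1\}$, and to estimate how close to $\lambda_*^\beta$ one can get with a given total variation.
\end{itemize}

\appendix

\section{Radial configurations (Proof of Proposition \ref{p:radial})}\label{a:radial}

If $u=\phi(r)$ and $\sigma=p(r)x/r$, with $r=|x|$, the state equation reads
\begin{equation}\label{eq:ode}
\phi'=k(\theta)p,\qquad p'=-\lambda b(\theta)\phi-\frac{n-1}rp,\qquad\phi>0 .
\end{equation}
By a solution, we mean a triple $(\phi,p,\theta)$ on an interval of $(0,\infty)$ such that $p\not\equiv0$, $0\leq\theta\leq1$, and \eqref{eq:switch} holds with $S=A\phi^2-\eta-p^2$.

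\begin{lemma}\label{l:ode}
Along a solution, $(\phi,p)$ stays away from $(t_0,0)$ on bounded intervals. The zeros of $p$ and of $S$ are isolated. A solution is determined by the value of $(\phi,p)$ at one point.
\end{lemma}

\begin{proof}
Let
\[
\mathcal H=\max_{j=0,1}\big(k_jp^2+\lambda b_j(\phi^2-t_0^2)\big)=k_0p^2+\lambda b_0(\phi^2-t_0^2)+(k_0-k_1)\max(S,0).
\]
Since $b_0<0<b_1$, we have $\mathcal H\geq k_1p^2$, and $\mathcal H$ vanishes only at $(t_0,0)$. One computes
\[
S'=2pT,\quad\text{with } T=D\phi+\frac{n-1}rp,\qquad\text{and}\qquad\mathcal H'=-\frac{2(n-1)}rkp^2\quad\text{a.e.}
\]
Thus $-C\mathcal H/r\leq\mathcal H'\leq0$, and the first claim follows. At a zero of $p$, we then have $S\neq0$, so $\theta$ is locally $0$ or $1$, and $p'\neq0$.

At a zero of $S$, we have $p\neq0$. If $T\neq0$ there, the zero is simple. If $T=0$, then a.e. near this point
\[
pT'=-Dk\eta-\frac{D^2\phi^2}{n-1}+o(1),
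\]
so $S<0$ on both sides. In every case, the value of $(\phi,p)$ determines $\theta$ on each side of the point, and uniqueness follows.
\end{proof}

On an interval where $\theta$ is constant, $Q=-p/\phi$ satisfies
\begin{equation}\label{eq:ric}
Q'=kQ^2+\lambda b-\frac{n-1}rQ,\qquad\text{so that}\quad Q''=\frac{n-1}{r^2}Q\ \text{ wherever }Q'=0 .
\end{equation}
We now prove Proposition \ref{p:radial}, taking the center of symmetry as the origin.

\paragraph{Step 1. The function $u$ is radial in $\Omega$.}
The set $\Gamma$ is negligible, so $u$ is radial on a small ball contained in $E_0$ or $E_1$. Let $(\phi,p)$ be the maximal solution of \eqref{eq:ode} that it defines. Let $\mathcal O$ be the set of points of $\Omega\setminus\{0\}$ near which $(u,\sigma)=(\phi,p\,x/r)$.

Let $x\in\Omega\setminus\{0\}$ be a limit of points of $\mathcal O$. By Lemma \ref{l:ode}, $(u,\sigma)(x)\neq(t_0,0)$, so $x\in E_0\cup E_1\cup\Gamma^*$. If $x\in E_0\cup E_1$, then $u$ is radial near $x$ by analyticity. If $x\in\Gamma^*$, it is radial on one side of $\Gamma^*$. This hypersurface is then locally a sphere centered at $0$, and $u$ is radial on the other side by uniqueness for the Cauchy problem. In both cases, $x\in\mathcal O$ by Lemma \ref{l:ode}. Since $\Omega\setminus\{0\}$ is connected, it equals $\mathcal O$.

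\paragraph{Step 2. The domain is a ball.}
Let $R$ and $R'$ be the minimum and the maximum of $|x|$ on $\partial\Omega$, and suppose that $R<R'$. If $\beta=\infty$, then $\phi(R)=0$, which is false. If $\beta<\infty$, then
\[
Q(|x|)\,\nu\cdot x/|x|=\beta\quad\text{on }\partial\Omega .
\]
For $\beta=0$, since the zeros of $p$ are isolated, this shows that $\partial\Omega\cap\{|x|=R\}$ is open in $\partial\Omega$. This contradicts connectedness.

For $\beta>0$, it shows that $\nu\cdot x>0$, that $Q\geq\beta$ on $[R,R']$, and that $Q(R)=Q(R')=\beta$. By \eqref{eq:ric}, $Q$ is not constant, so it has an interior maximum $Q(r_1)>\beta$. At a boundary point with $|x|=r_1$, the function $|x|$ has a non-zero tangential gradient. The boundary relation then shows that $Q$ is smooth near $r_1$. Hence $Q'(r_1)=0$, and $Q''(r_1)>0$ by \eqref{eq:ric}, a contradiction. Thus $\Omega=\B_R$.

\paragraph{Step 3. If $\beta>0$, the weight is centered.}
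We have $p<0$ near $R$. Suppose that $p$ has a largest zero $r_1\in(0,R)$. Then $\phi$ is smooth near $r_1$ and $\phi''(r_1)<0$. For small $s>0$, we polarize $(\theta,u)$ in the plane $\{x_1=s\}$ as in Lemma \ref{l:closed}, with $G=\Omega$ and $v=u-\phi(R)$. This is allowed, because $\phi\geq\phi(R)$ on $[R-2s,R]$, and it gives a classical optimal pair. On the $x_1$-axis, near $r_1$, the new function is $\min(\phi(r),\phi(r-2s))$. It has a corner in $(r_1,r_1+2s)$, where its flux jumps. This contradicts the continuity of the flux.

Hence $p<0$ on $(0,R]$, and $u$ is maximal at the origin. By Lemma \ref{l:ode}, $S(0)\neq0$, and so $0\in E_1$. Suppose that $\theta=0$ on an interval $(r_1,r_2)$ and that $S$ vanishes at both ends. Then $Q^2\leq A$ at the ends, and also inside, by \eqref{eq:ric}. This means that $S+\eta\geq0$ on $(r_1,r_2)$. At an interior minimum of $S$, inequality \eqref{eq:S} then gives $\Delta S<0$, which is impossible. So $\theta$ is the characteristic function of a ball centered at $0$.

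\paragraph{Step 4. Translations.}
Let $\beta<\infty$. By Lemma \ref{l:ode}, $\theta$ is constant near $r=R$. We extend $\theta$ by this constant, and $\phi$ by the corresponding linear equation. For a unit vector $e$ and small $s$, let $\theta_s=\theta(\cdot+se)$ and $u_s=u(\cdot+se)$. As $\int_\Omega\theta_s=\int_\Omega\theta$, the symmetric bilinear form
\[
\mathcal E_s(v,v')=\int_\Omega\Big(\frac{\nabla v\cdot\nabla v'}{k(\theta_s)}-\lambda b(\theta_s)vv'\Big)+\beta\int_{\partial\Omega}vv'
\]
is non-negative. With $r=|x+se|$, Green's formula gives
\[
\mathcal E_s(u_s,v)=\int_{\partial\Omega}v\,\phi(r)\Big(\beta-Q(r)\,\frac{\nu\cdot(x+se)}r\Big).
\]
Setting $c=\nu\cdot e$, we have on $\partial\Omega$
\[
r=R+sc+\frac{s^2(1-c^2)}{2R}+O(s^3),\qquad\frac{\nu\cdot(x+se)}r=1-\frac{s^2(1-c^2)}{2R^2}+O(s^3).
\]
At $R$, one has $Q=\beta$, $\phi'=-k\beta\phi$ and $Q''=(2k\beta-\frac{n-1}R)Q'+\frac{n-1}{R^2}\beta$. Since the mean of $c^2$ is $1/n$, we find, with all functions evaluated at $R$,
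\[
\mathcal E_s(u_s,u_s)=\frac{|\partial\Omega|}n\,k\beta\phi^2Q'\,s^2+O(s^3),\qquad
\mathcal E_s(u_s,x\cdot e)=-\frac{|\partial\Omega|}n\,R\phi Q'\,s+O(s^2).
\]
If $\beta=0$, the Cauchy--Schwarz inequality for $\mathcal E_s$ forces $Q'(R)=0$. But $Q'(R)=\lambda b\neq0$, so this case is impossible. If $\beta>0$, we get $Q'(R)\geq0$. By Step 3, $\theta=0$ near $R$, and \eqref{eq:ric} gives $Q'(R)=\beta(H_\beta-H)$. This completes the proof of Proposition \ref{p:radial}.\qed

\begin{lemma}\label{l:ball}
If $\beta=\infty$ and $\Omega$ is a ball, Problem \eqref{P} has a solution.
\end{lemma}

\begin{proof}
We use the rearrangement of Alvino and Trombetti \cite{AT}. Let $(\theta,u)$ be an optimal pair, and let $u^*$ be the Schwarz rearrangement of $u$. Write the conditional expectation of $\theta$ given $u$ as $\Theta(u)$, and set $\theta^*=\Theta(u^*)$. Then $\int\theta^*g(u^*)=\int\theta g(u)$ for every bounded Borel function $g$. In particular, $\int\theta$ and the denominator of $\mathcal R$ are unchanged.

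For $g\geq0$, the coarea formula and the isoperimetric inequality give
\[
\int\frac{|\nabla u|^2}{k(\theta)}\geq\int\big(2g(u)|\nabla u|-k(\theta)g(u)^2\big)\geq\int\big(2g(u^*)|\nabla u^*|-k(\theta^*)g(u^*)^2\big).
\]
Since $u^*$ is radial and monotone, we can choose $g$ with $g(u^*)=\min(|\nabla u^*|/k(\theta^*),j)$ a.e. Letting $j\to\infty$ shows that $(\theta^*,u^*)$ is an optimal pair. It is radial, so it solves \eqref{eq:ode}. By Lemma \ref{l:ode}, the zeros of its switching function are isolated, and the pair is classical.
\end{proof}

\section{A generic boundary contains no analytic arc}\label{a:gen}

The admissible functions $F$ form an open subset of a Fr\'echet space, hence a Baire space. Let $\mathcal F_j$ be the set of those which vanish along some curve $c$, defined on $[-1/j,1/j]$, with $|c'(0)|=1$ and $|c^{(l)}|\leq j^l\,l!$ for all $l\geq1$. Each $\mathcal F_j$ is closed, by Ascoli's theorem. If $\{F=0\}$ contains a non-constant analytic arc, then $F$ belongs to some $\mathcal F_j$. It remains to show that $\mathcal F_j$ has empty interior.

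Suppose that it contains a neighborhood of $F$, and let $\Phi(x)=\sum_{i=1}^n3^{-i}\cos x_i$. For some integer $q$ and all large $N$, the function $F+N^{-q}\Phi(N\,\cdot)$ vanishes along such a curve $c_N$. Differentiating $l>q$ times at $0$ and dividing by $N^{l-q}$, we get
\[
(c_N'(0)\cdot\nabla)^l\Phi\,(Nc_N(0))\longrightarrow0 .
\]
Along a subsequence, $c_N'(0)\to e$ and $Nc_N(0)\to x$ modulo $2\pi\mathbb Z^n$. The bounded analytic function $s\mapsto\Phi(x+se)$ is then a polynomial, hence a constant. But some $e_i$ is non-zero, and the terms of frequency $|e_i|$ cannot cancel, since each amplitude $3^{-l}$ exceeds the sum of the smaller ones. This is a contradiction.\qed

\begin{thebibliography}{99}

\bibitem{AC} H.~W. Alt and L.~A. Caffarelli. Existence and regularity for a minimum problem with free boundary. \emph{J. Reine Angew. Math.}, 325:105--144, 1981.

\bibitem{AT} A.~Alvino and G.~Trombetti. A lower bound for the first eigenvalue of an elliptic operator. \emph{J. Math. Anal. Appl.}, 94:328--337, 1983.

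\bibitem{BC} F.~Belgacem and C.~Cosner. The effects of dispersal along environmental gradients on the dynamics of populations in heterogeneous environments. \emph{Canad. Appl. Math. Quart.}, 3:379--397, 1995.

\bibitem{BS} F.~Brock and A.~Yu. Solynin. An approach to symmetrization via polarization. \emph{Trans. Amer. Math. Soc.}, 352:1759--1796, 2000.

\bibitem{CC} R.~S. Cantrell and C.~Cosner. The effects of spatial heterogeneity in population dynamics. \emph{J. Math. Biol.}, 29:315--338, 1991.

\bibitem{CD1} J.~Casado-D\'iaz. Smoothness properties for the optimal mixture of two isotropic materials: the compliance and eigenvalue problems. \emph{SIAM J. Control Optim.}, 53:2319--2349, 2015.

\bibitem{CD2} J.~Casado-D\'iaz. A characterization result for the existence of a two-phase material minimizing the first eigenvalue. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 34:1215--1226, 2017.

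\bibitem{CDP} F.~Caubet, T.~Deheuvels, and Y.~Privat. Optimal location of resources for biased movement of species: the 1D case. \emph{SIAM J. Appl. Math.}, 77:1876--1903, 2017. arXiv:1704.08016.

\bibitem{CL} S.~Cox and R.~Lipton. Extremal eigenvalue problems for two-phase conductors. \emph{Arch. Rational Mech. Anal.}, 136:101--117, 1996.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.}, 98:511--547, 1989.

\bibitem{FMP} L.~Ferreri, I.~Mazari-Fouquer, and R.~Prunier. Unstable free boundary problems in optimal control theory: existence and regularity. Preprint, arXiv:2605.00694, 2026.

\bibitem{KN} D.~Kinderlehrer and L.~Nirenberg. Regularity in free boundary problems. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 4:373--391, 1977.

\bibitem{LLNP} J.~Lamboley, A.~Laurain, G.~Nadin, and Y.~Privat. Properties of optimizers of the principal eigenvalue with indefinite weight and Robin conditions. \emph{Calc. Var. Partial Differential Equations}, 55:144, 2016.

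\bibitem{MNP} I.~Mazari, G.~Nadin, and Y.~Privat. Shape optimization of a weighted two-phase Dirichlet eigenvalue. \emph{Arch. Ration. Mech. Anal.}, 243:95--137, 2022. arXiv:2001.02958.

\bibitem{MW} R.~Monneau and G.~S. Weiss. An unstable elliptic free boundary problem arising in solid combustion. \emph{Duke Math. J.}, 136:321--341, 2007.

\bibitem{Mo} C.~B. Morrey. \emph{Multiple integrals in the calculus of variations}. Springer, New York, 1966.

\bibitem{MT} F.~Murat and L.~Tartar. Calculus of variations and homogenization. In \emph{Topics in the mathematical modelling of composite materials}, pages 139--173. Birkh\"auser, Boston, 1997.

\bibitem{Se} J.~Serrin. A symmetry problem in potential theory. \emph{Arch. Rational Mech. Anal.}, 43:304--318, 1971.

\bibitem{We} H.~F. Weinberger. Remark on the preceding paper of Serrin. \emph{Arch. Rational Mech. Anal.}, 43:319--320, 1971.

\end{thebibliography}
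\end{document}
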